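\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Lr}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\les}{\lesssim}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Sharp boundary Strichartz estimates]{Sharp forms of the boundary Strichartz estimates for wave and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of several $L^2_t$ estimates for $e^{itD^a}$. The critical $L^2_tL^\infty_x$ estimate is known to fail for $a>0$. In high dimensions we determine exactly which dyadic weights in frequency and angular frequency restore it, and we show that no weight is needed when $a<0$. For its spherically averaged version, the optimal angular smoothing is $(2d-3)/4$, and it is attained. Finally, for $a\neq1$ we prove the radial and spherically averaged Strichartz estimate at the endpoint $(2,\frac{4d-2}{2d-3})$, and for all $a>0$ we obtain the exact range of the double $L^2_t$ inhomogeneous estimates.
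\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about space-time estimates, square integrable in time, for
\[
i\p_tu+D^au=g,\qquad u(0,x)=f(x),\qquad (t,x)\in\R\times\R^d .
\]
Here $D=\sqrt{-\Delta}$, $d\ge2$, and $a>0$ except in Theorem \ref{thm:neg}. Put $s_c=\frac{d-a}2$, and let $d_a=2$ if $a\ne1$ and $d_a=3$ if $a=1$. For $d>d_a$, the theorem of Keel and Tao \cite{KT} gives
\begin{equation}\label{eq:KT}
\norm{e^{itD^a}P_0f}_{L^2_tL^p_x}\les\norm f_{L^2},\qquad 2+\tfrac4{d-d_a}\le p\le\infty .
\end{equation}
For $d\le d_a$ the case $p=\infty$ is false, see Montgomery-Smith \cite{MS} and \cite{CGZ}. Even for $d>d_a$, the dyadic frequencies cannot be summed to give
\begin{equation}\label{eq:crit}
\norm{e^{itD^a}f}_{L^2_tL^\infty_x}\les\norm f_{\dot H^{s_c}} .
\end{equation}
Guo, Li, Nakanishi and Yan \cite{GLNY} disproved \eqref{eq:crit} for $0<a\le2$ by means of stable L\'evy processes. Gavrus \cite{Gav} found a deterministic example for $a=1$, and Chen, Gong and Zhang \cite{CGZ} recently extended the failure to $a>2$. For radial data, on the other hand, \eqref{eq:crit} is true when $d\geq3$ \cite{GLNY}.

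Our first result contains these facts for $d>d_a$ and measures the failure exactly. Let $\Pi_j$ be the projection to the frequencies $2^j\le|\xi|<2^{j+1}$. Let $\Theta_k$ be the projection to the spherical harmonics whose degree $n$ satisfies $2^k\le n+1<2^{k+1}$.

\begin{thm}\label{thm1}
Let $a>0$ and $d\ge2$. For a bounded array $m=(m_{j,k})_{j\in\Z,\,k\ge0}$, let $C(m)\in[0,\infty]$ be the best constant in
\[
\Big\|e^{itD^a}\sum_{j,k}m_{j,k}\Pi_j\Theta_kf\Big\|_{L^2_tL^\infty_x}\le C(m)\norm f_{\dot H^{s_c}},
\]
and put
\[
[m]=\sup_{l\in\Z}\Big(\sum_{k\ge0}|m_{l+k,k}|^2\Big)^{1/2}.
\]
Then $C(m)\gtrsim[m]$. If $d>d_a$, then $C(m)\sim[m]$.
\end{thm}

The upper bound needs $d>d_a$, since otherwise a single frequency already gives $C(m)=\infty$. When $a\le2$ and $m_{j,k}$ does not depend on $k$, the lower bound can be read off from the proof in \cite{GLNY}. For general $m$ and $a$ we keep the idea, due to \cite{MS}, of testing along a random path, but we use a discontinuous path built on the dyadic tree.

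\begin{cor}\label{cor}
Let $a>0$, $d>d_a$ and $\lambda\ge2$.
\begin{enumerate}
\item The best constant in \eqref{eq:crit} is comparable to $\sqrt{\log\lambda}$ for data with frequencies in $1\le|\xi|\le\lambda$, and also for data of angular degree at most $\lambda$.
\item \eqref{eq:crit} holds with $\dot B^{s_c}_{2,q}$ on the right if and only if $q\le1$.
\item \eqref{eq:crit} holds with $\norm{(\log(1+\Lambda_\om))^\sigma f}_{\dot H^{s_c}}$ on the right if and only if $\sigma>\frac12$.
\end{enumerate}
\end{cor}

Gong \cite{Gong} noted that \cite{GLNY} leaves \eqref{eq:crit} undecided for negative order. There the answer is the opposite one.

\begin{thm}\label{thm:neg}
If $a<0$ and $d\ge3$, then \eqref{eq:crit} holds.
\end{thm}

Next we consider the spherically averaged estimate
\begin{equation}\label{eq:ang}
\norm{\Lambda_\om^se^{itD^a}f}_{L^2_t\Lr^\infty_rL^2_\om}\les\norm f_{\dot H^{s_c}} .
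\end{equation}
For $a=d=2$, Tao \cite{Tao} proved it for some $s>0$, and Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO} showed that $s\le\frac13$ is necessary. In \cite{GLNY} it was obtained for $s<\frac{d-2}2$ when $d\ge3$, and for $s<\frac{d-2}2+\frac17$ when $a>1$. Our next result gives the exact range.

\begin{thm}\label{thm2}
Let $a>0$, $d\ge2$ and $(a,d)\ne(1,2)$. Then \eqref{eq:ang} holds if and only if
\[
s\le\frac{d-2}2+\frac14 .
\]
For $(a,d)=(1,2)$ it holds for no $s$.
\end{thm}

In particular, the optimal exponent in Tao's estimate is $\frac14$. We claim no novelty for the last sentence of the theorem (see \cite{GW}), nor for the positive part when $(a,d)=(1,3)$, which was studied in \cite{MNNO}. For $a>1$, the bound for the main oscillatory term (Lemma \ref{lem:nondeg}) is essentially due to Guo \cite{Guo}. For $a<1$ the phase degenerates, and a further argument is needed to avoid a logarithmic loss.

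Finally we turn to finite spatial exponents:
\begin{align}
\norm{e^{itD^a}P_0f}_{L^2_t\Lr^p_rL^2_\om}&\les\norm f_{L^2},\label{eq:hom}\\
\Big\|\int_0^te^{i(t-s)D^a}P_0g(s)\,ds\Big\|_{L^2_t\Lr^p_rL^2_\om}&\les\norm g_{L^2_t\Lr^{\tilde p'}_rL^2_\om}.\label{eq:inh}
\end{align}
Let $p_a=\frac{4d-2}{2d-3}$ if $a\ne1$, and $p_a=\frac{2d-2}{d-2}$ if $a=1$ (so $p_a=\infty$ if $(a,d)=(1,2)$). For $p>p_a$, \eqref{eq:hom} is known for radial data, and for all data when $a\geq1$; see \cite{GW,CL,Ke,Guo} and the references there. For $a\ne1$ these works leave the endpoint $p=p_a$ open, even for radial data. In \cite{GLNY}, \eqref{eq:inh} was proved for $p,\tilde p>p_a$, $a\le2$ and $d>d_a$, and the case $d=d_a$ was left as a question.

\begin{thm}\label{thm3}
Let $a>0$ and $d\ge2$. Call $p\in[2,\infty]$ allowed if $p\ge p_a$ when $a\ne1$, and if $p>p_a$ when $a=1$. Then \eqref{eq:hom} holds if and only if $p$ is allowed. For $2\le p,\tilde p\le\infty$, \eqref{eq:inh} holds if and only if both $p$ and $\tilde p$ are allowed.
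\end{thm}

At the endpoint, every dyadic region $|x|\sim R$ can contribute the same amount. We show that it does so only through few wave packets of width $R^{1/2}$, and then sum over $R$ by the Carleson embedding argument.

\medskip
\noindent{\bf Notations.}
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and homogeneous estimates are understood for $f\in L^2$ with $\hat f$ compactly supported away from $0$. $P_0=\chi_0(D)$, where $\chi_0\in C_c^\infty(\frac12,2)$ is real and equals $1$ near $1$. With $x=r\om$, we put $\Lambda_\om=\sqrt{1-\Delta_\om}$ and $\Lr^p=\Lr^p_r=L^p(r^{d-1}dr)$. We set
\[
b=1/a,\qquad\beta=\tfrac{d-2}2,\qquad\cJ_\nu(x)=x^{-\beta}J_\nu(x).
\]
Harmonics of degree $n$ correspond to $\nu=n+\beta$, and $N=\max(\nu,1)$. Implicit constants never depend on $\nu$, and $M$ denotes an arbitrarily large exponent. The Carleson--Hunt theorem is used in the form $\norm{\sup_\lambda|\int_0^\lambda e^{it\eta}\hat h(\eta)d\eta|}_{L^2_t}\les\norm h_2$. For van der Corput's lemma and the Cotlar--Stein lemma see \cite{Stein}, and for spherical harmonics see \cite{SW}.

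\section{$L^2_tL^\infty_x$ estimates at the critical regularity}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm1}]
Fix an even integer $p$ for which \eqref{eq:KT} holds. Let $u_{j,k}=e^{itD^a}\Pi_j\Theta_kf$. Let $v_{j,k}=2^{2k}\Delta_\om^{-1}u_{j,k}$ for $k\ge1$, and $v_{j,0}=0$. These are free solutions, so by \eqref{eq:KT} and scaling the functions
\[
U_{j,k}(t)=2^{jd/p}\big(\norm{u_{j,k}(t)}_p+\norm{v_{j,k}(t)}_p\big)
\]
satisfy $\sum\norm{U_{j,k}}_{L^2_t}^2\les\norm f_{\dot H^{s_c}}^2$. Fix $x$ with $|x|=r\in[2^{-l},2^{1-l})$.

{\bf Case 1:} $j-l\ge k$. A spherical polynomial $g$ of degree less than $2^{k+1}$ satisfies $\norm g_{L^\infty_\om}\les2^{k(d-1)/p}\norm g_{L^p_\om}$; this is the $L^2$--$L^\infty$ bound applied to $g^{p/2}$. (Similar uses of angular regularity appear in \cite{MNNO,Ster}.) Since $2^jr\ge1$, the trace and Bernstein inequalities give $r^{d-1}\norm{u_{j,k}(t,r\,\cdot)}_{L^p_\om}^p\les2^j\norm{u_{j,k}(t)}_p^p$. Hence
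\[
|u_{j,k}(t,x)|\les2^{-(j-l-k)(d-1)/p}\,U_{j,k}(t).
\]

{\bf Case 2:} $j-l<k$ and $k\ge1$. We have $|\Delta_\om v|\les r|\nabla v|+r^2|\nabla^2v|$. By Bernstein's inequality,
\[
|u_{j,k}(t,x)|\les2^{-2k}(2^{j-l}+2^{2(j-l)})U_{j,k}(t)\les2^{j-l-k}U_{j,k}(t).
\]

{\bf Case 3:} $j<l$ and $k=0$. Here $|u_{j,0}(t,x)-u_{j,0}(t,0)|\les2^{j-l}U_{j,0}(t)$.

We apply the Cauchy--Schwarz inequality on each diagonal $j-k=\text{const}$ and then sum over the diagonals:
\[
\sup_x\Big|\sum m_{j,k}u_{j,k}(t,x)\Big|\les[m]\Big(\sum U_{j,k}(t)^2\Big)^{1/2}+\sup_l\Big|\sum_{j<l}m_{j,0}u_{j,0}(t,0)\Big|.
\]
The function $u_{j,0}(\cdot,0)$ has spectrum in $[2^{ja},2^{(j+1)a}]$, and its $L^2_t$ norm is $c\norm{\Pi_j\Theta_0f}_{\dot H^{s_c}}$. So the Carleson--Hunt theorem bounds the last term.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm1}]
By dilation, $C(m)$ is invariant under shifts of $j$. Testing on one function gives $C(m)\ge c_k|m_{j,k}|$ with $c_k>0$. It therefore suffices to find $l_0,k_0$, depending only on $a$ and $d$, such that
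\begin{equation}\label{eq:low}
C(m)^2\gtrsim\sum_{k\ge k_0}|m_{k+l_0,k}|^2 .
\end{equation}
Let $X:[0,1]\to\R^d$ be measurable, and put $G(\xi)=\int_0^1e^{it|\xi|^a+iX(t)\cdot\xi}dt$. Integrating the solution along $(t,X(t))$ and using duality, we get
\begin{equation}\label{eq:dual}
C(m)^2\gtrsim\sum_{j,k}|m_{j,k}|^2\int_{2^j}^{2^{j+1}}\norm{\Theta_kG(\rho\,\cdot)}_{L^2_\om}^2\,\rho^a\frac{d\rho}\rho .
\end{equation}

Define $q_k(|y|)=\norm{\Theta_ke^{iy\cdot\om}}^2_{L^2_\om}\le|\mathbb S^{d-1}|$. The expansion of a plane wave in spherical harmonics gives
\[
q_k(|y|)\sim2^{k(d-2)}\sum_{2^k\le n+1<2^{k+1}}\cJ_{n+\beta}(|y|)^2 .
\]
By Lemma \ref{lem:Bessel}(2) below, we can fix $l_0$ and $c_0>0$ so that, for all $k\ge0$,
\begin{equation}\label{eq:qk}
\int_{2^j}^{2^{j+1}}q_k(\rho|x|)\frac{d\rho}\rho\ge c_0\qquad\text{if }j=k+l_0,\quad\tfrac12\le|x|\le2 .
\end{equation}

Let $Z_I$, indexed by the dyadic intervals $I\subset[0,1)$, be independent centered Gaussian vectors in $\R^d$ with covariance $B\cdot\mathrm{Id}$. Let $I_n(t)$ be the dyadic interval of length $2^{-n}$ containing $t$, and set
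\[
X(t)=e_1+\sum_{n\ge n_0}2^{-n/a}Z_{I_n(t)} .
\]
Let $X_n$ be the partial sum through level $n$. It is constant on each $I$ of length $2^{-n}$. Given $B$, we take $n_0$ so large that each $X_n(I)$ lies within $\frac12$ of $e_1$ with probability at least $\frac12$.

For $j=k+l_0$, choose $n$ with $2^{n-1}<2^{(j+1)a}\le2^n$. Then $n>n_0$ once $k\ge k_0$. For $|\xi|=\rho\in[2^j,2^{j+1}]$ we have $c\le2^{-n/a}\rho\le1$. The conditional expectation of $G(\xi)$ given the levels up to $n$ is
\[
\pi(\rho)\sum_{|I|=2^{-n}}\gamma_I(\rho)e^{iX_n(I)\cdot\xi},\qquad\gamma_I(\rho)=\int_Ie^{it\rho^a}dt ,
\]
where $\pi(\rho)=\exp(-\frac B2\rho^2\sum_{n'>n}2^{-2n'/a})\ge e^{-CB}$ and $|\gamma_I|\sim2^{-n}$. Given the levels up to $n-1$, the terms of this sum are independent. The second moment dominates the mean conditional variance, so
\[
\E\norm{\Theta_kG(\rho\,\cdot)}_{L^2_\om}^2\gtrsim e^{-2CB}2^{-2n}\sum_{|I|=2^{-n}}V_I(\rho),
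\]
where
\[
V_I(\rho)=\E\,q_k(\rho|X_n(I)|)-e^{-B\rho^22^{-2n/a}}\,\E\,q_k(\rho|X_{n-1}(I)|)\ge0 .
\]
By \eqref{eq:qk},
\[
\int_{2^j}^{2^{j+1}}V_I(\rho)\,\frac{d\rho}\rho\ge\frac{c_0}2-|\mathbb S^{d-1}|e^{-c^2B}\ge\frac{c_0}4
\]
if $B$ is fixed large enough. There are $2^n$ intervals $I$, and $\rho^a\sim2^n$. Taking the expectation of \eqref{eq:dual} therefore gives \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $m_{j,k}$ depends on only one of its indices, then $[m]$ is the $\ell^2$ norm of that sequence. This gives (1) and (3). In (2), the case $q\le1$ is the triangle inequality. If the estimate held for some $1<q\le2$, H\"older's inequality would give $C(m)<\infty$ for every $(m_j)\in\ell^\gamma$, where $\frac1\gamma=\frac1q-\frac12<\frac12$. This contradicts Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $F\ge0$ be bounded with compact support in $\R^{1+d}$. For a kernel $k(t,x)$ write
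\[
k_\lambda(t,x)=\lambda^ak(\lambda^at,\lambda x),\qquad B[k]=\iint k(t-s,x-y)F(t,x)F(s,y).
\]
Take $0\le\chi\in C_c^\infty(0,\infty)$ with $\int\chi\,d\rho/\rho=1$, and let
\[
K(t,x)=\int e^{it|\xi|^a+ix\cdot\xi}\chi(|\xi|)|\xi|^{a-d}d\xi .
\]
By duality, and by splitting a general $F$ into four nonnegative parts, it suffices to prove
\begin{equation}\label{eq:neg}
\int_0^\infty B[K_\lambda]\frac{d\lambda}\lambda\les\norm F_{L^2_tL^1_x}^2 .
\end{equation}

Let $\pi(t)$ be the probability density with $\hat\pi(\tau)=e^{-|\tau|^{1/4}}$. It is smooth and $\pi(t)\sim(1+|t|)^{-5/4}$ \cite{BG}. Let $g(x)=(1+|x|)^{-1/4}$. This is an average of the functions $e^{-\sigma|x|}$, $\sigma>0$, so $\hat g\ge0$. For $H=\pi(t)g(x)$ we have $0\le B[H_\lambda]\le\norm F^2_{L^2_tL^1_x}$. Because $a<0$,
\[
-\lambda\p_\lambda H_\lambda=H^1_\lambda+H^2_\lambda,\qquad H^1=|a|\,(t\pi)'g,\qquad H^2=\tfrac14\,\pi\,|x|(1+|x|)^{-5/4}.
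\]
The Fourier transform of $(t\pi)'$ is $\frac14|\tau|^{1/4}e^{-|\tau|^{1/4}}\ge0$, so $B[H^1_\lambda]\ge0$. Also $B[H^2_\lambda]\ge0$, since $H^2\ge0$ and $F\ge0$. Integrating in $\lambda$, we obtain
\[
\int_0^\infty\big(B[H^1_\lambda]+B[H^2_\lambda]\big)\frac{d\lambda}\lambda\le\norm F^2_{L^2_tL^1_x}.
\]

The Hessian of $|\xi|^a$ is nondegenerate and $d\ge3$, so $|K|+|\nabla_xK|\les(1+|t|+|x|)^{-3/2}$. Hence $|K(t,x)-K(t,0)g(x)|\les H^2(t,x)$. The Fourier transform of $K(\cdot,0)$ is bounded and compactly supported in $(0,\infty)$, so it is dominated by that of $(t\pi)'$. Thus $B[K_\lambda]\les B[H^1_\lambda]+B[H^2_\lambda]$, which proves \eqref{eq:neg}.
\end{proof}

\section{Optimal angular smoothing}

In this section we prove Theorem \ref{thm2}. For a function $m$ on $(0,\infty)$ and $h\in L^2(\R)$, put
\[
U[m]h(t,r)=\int_0^\infty e^{it\eta}m(r\eta^b)\hat h(\eta)\,d\eta,\qquad\norm m_*=\norm{U[m]}_{L^2\to L^2_tL^\infty_r}.
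\]
If $\hat f=f_0(\rho)Y(\om)$ with $Y$ a normalized spherical harmonic, then $e^{itD^a}f=c\,Y\,U[\cJ_\nu]h$, where $\hat h(\rho^a)=\rho^{d-a}f_0(\rho)$. Here $|c|$ does not depend on $Y$, and $\norm h_2\sim\norm f_{\dot H^{s_c}}$. By orthogonality, \eqref{eq:ang} is equivalent to
\begin{equation}\label{eq:goal}
\norm{\cJ_\nu}_*\les N^{-s}.
\end{equation}

For $x>\nu$ let $Q(x)=x^2-\nu^2$ and $\theta(x)=\sqrt Q-\nu\arccos\frac\nu x-\frac\pi4$. Then $x\theta'=\sqrt Q$.

\begin{lem}\label{lem:Bessel}
The following hold uniformly in $\nu$.
\begin{enumerate}
\item For $x\ge\nu+N^{1/3}$,
\[
J_\nu=(2\pi)^{-1/2}Q^{-1/4}(e^{i\theta}+e^{-i\theta})+E,\qquad|E|+xQ^{-1/2}|E'|\les x^2Q^{-7/4}.
\]
\item $\int_0^YJ_\nu^2\,x\,dx\les Y$ for $Y\ge N$, and $\int_Y^{2Y}J_\nu^2\,x\,dx\sim Y$ for $Y\gg N$.
\item $|\cJ_\nu(x)|\les(N+x)^{-\beta-1/3}$, and the variation of $\cJ_\nu$ on $[0,\nu+2N^{1/3}]$ is $O(N^{-\beta-1/3})$.
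\item $\cJ_\nu(x)=\int_{-1}^1e^{ixv}d\mu_\nu(v)$, where $\mu_\nu$ has total variation $O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the variable $\sigma=\log x$, Bessel's equation reads $y_{\sigma\sigma}+Qy=0$. The Liouville--Green theorem \cite[Ch.~6, Thm.~2.2]{Olver} gives solutions $Q^{-1/4}e^{\pm i\theta}(1+\epsilon_\pm)$ with $|\epsilon_\pm|,\ Q^{-1/2}|\p_\sigma\epsilon_\pm|\le e^V-1$, where
\[
V=\int_\sigma^\infty Q^{-1/4}|\p_\sigma^2Q^{-1/4}|\,d\sigma\les x^2Q^{-3/2}\les1 .
\]
Matching with $J_\nu$ as $x\to\infty$ gives (1).

The equation also implies
\[
(xJ_\nu')^2+QJ_\nu^2=2\int_0^xJ_\nu(y)^2y\,dy .
\]
In the range of (1), the left side equals $\frac2\pi Q^{1/2}(1+O(x^2Q^{-3/2}))$. This proves (2).

For (3), the range of (1) is clear, and we may assume $\nu$ is large. The identity above gives $|J_\nu'|\les\nu^{-2/3}$ on $[\nu,\nu+2\nu^{1/3}]$, and hence $|J_\nu|\les\nu^{-1/3}$ there. On $(0,\nu]$ the equation shows that $J_\nu$ is positive and increasing. On $[0,\nu/2]$ both $\cJ_\nu$ and $\cJ_\nu'$ are exponentially small, by $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$ and $J_\nu'=\frac\nu xJ_\nu-J_{\nu+1}$. This gives (3). Part (4) is the Funk--Hecke formula.
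\end{proof}

We use three general facts about $\norm\cdot_*$. First, if $m$ vanishes for large $x$, then writing $m(x)=-\int_x^\infty m'$ and applying the Carleson--Hunt theorem gives
\begin{equation}\label{eq:M1}
\norm m_*\les\norm{m'}_{L^1}.
\end{equation}
Second, if $m$ vanishes near $0$, the fundamental theorem of calculus in $r$ and Plancherel's theorem in $t$ give
\begin{equation}\label{eq:M2}
\norm m_*^2\les\norm m_{L^2(dx/x)}\norm{xm'}_{L^2(dx/x)} .
\end{equation}
Third, if $m$ is supported in $I=[X,\lambda X]$, then at the cost of a constant the supremum may be restricted to $r\in I$. Indeed, for $r\in\lambda^nI$ only $\eta^b\in[\lambda^{-n-1},\lambda^{-n+1}]$ matters. These intervals have bounded overlap, so we may sum in $\ell^2_n$ and use dilation invariance.

The curvature of the phase is governed by the following identities, in which $x=r\eta^b$:
\begin{equation}\label{eq:W}
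r\p_r[\theta(x)]=\sqrt Q,\qquad\eta\p_\eta\sqrt Q=bx^2Q^{-1/2},\qquad\eta^2\p_\eta^2\sqrt Q=bx^2Q^{-3/2}W,
\end{equation}
where $W(x)=(b-1)Q-b\nu^2$.

\begin{lem}\label{lem:nondeg}
Let $\de,\kappa\les1$ and $\Lambda=X\de^{3/2}\gtrsim1$. Let $I$ be an interval of length $O(\de X)$ on which $x\sim X$, $Q\sim\de X^2$ and $|W|\sim\kappa X^2$. If $A\in C_c^\infty(I)$ and $|A^{(n)}|\les(\de X)^{-n}$ for all $n$, then
\[
\norm{Ae^{\pm i\theta}}_*\les(\Lambda/\kappa)^{1/4}.
\]
\end{lem}

\begin{proof}
Restrict to $r\in I$, and rescale by $\eta=1+\de\xi$, $t=\tau/\de$. The kernel of $UU^*$ is an integral over $|\xi|\les1$ with smooth amplitude and phase $\tau\xi\pm\Psi$, where
\[
\Psi=\int_{r'}^r\sqrt{Q(y\eta^b)}\,\frac{dy}y .
\]
Let $\sigma=\Lambda\de^{-1}|\log(r/r')|\les\Lambda$. By \eqref{eq:W}, $|\p_\xi^n\Psi|\les\sigma$ for $n\ge1$, and $|\p_\xi^2\Psi|\sim\kappa\sigma$. If $|\tau|\les\sigma$, van der Corput's lemma bounds the kernel by $C(\kappa|\tau|)^{-1/2}$. Otherwise integration by parts bounds it by $C(1+|\tau|)^{-2}$. The supremum of the kernel over $r,r'$ therefore has $L^1_\tau$ norm $O((\Lambda/\kappa)^{1/2})$.
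\end{proof}

When $a<1$, $W$ vanishes at $x_0=\nu\sqrt{(2b-1)/(b-1)}>\nu$. Decomposing dyadically around $x_0$ and using the triangle inequality would lose a factor $\log\nu$. The next lemma avoids this.

\begin{lem}\label{lem:deg}
Let $0<a<1$ and $\nu\ge\frac12$. Let $\zeta$ be supported in a small fixed neighbourhood of $0$, with $|\zeta^{(n)}|\les1$ for all $n$. Then
\[
\norm{\zeta(\log(x/x_0))\,e^{\pm i\theta(x)}}_*\les\nu^{1/4}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:M2} we may assume $\nu$ is large, and by conjugation we may take the sign $+$. Linearize the supremum by $r=x_0e^u$, with $u=u(t)$ measurable and small. We must bound
\[
Th(t)=\int e^{it\eta+i\Phi(u,\eta)}\zeta(z)\hat h(\eta)\,d\eta,\qquad z=u+b\log\eta,\quad\Phi=\theta(x_0e^z).
\]
Let $\eta_u=e^{-u/b}$, the point at which $z=0$. By \eqref{eq:W} and Taylor's formula there are smooth positive functions $k_0,k_1,k_2$ of $(u,\eta)$, independent of $\nu$, such that
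\[
\p_u\p_\eta\Phi=\nu k_0,\qquad\p_\eta k_0=zk_1,\qquad k_0(u,\eta)-k_0(u,\eta_u)=z^2k_2 .
\]
Put $y(t)=t+\nu\int_0^{u(t)}k_0(v,\eta_v)dv$. We write $u',y'$ for the values at $t'$, and $\Delta t=|t-t'|$, and similarly $\Delta u$, $\Delta y$. The phase $\Psi(\eta)=(t-t')\eta+\Phi(u,\eta)-\Phi(u',\eta)$ of $TT^*$ satisfies
\begin{equation}\label{eq:Psi}
\Psi'=y-y'+\nu\int_{u'}^uz^2k_2\,dv,\qquad\Psi''=\nu\int_{u'}^uzk_1\,dv,
\end{equation}
with $z=v+b\log\eta$ in the integrands. Its higher derivatives are $O(\nu\Delta u)$.

Decompose $\zeta$ smoothly into a piece supported in $|z|\les\nu^{-1/4}$ and pieces supported in $\pm z\in[\de/2,2\de]$, with $\de\ge\nu^{-1/4}$ dyadic. For the first piece, with $\de=\nu^{-1/4}$, the kernel of $TT^*$ is $O(\de)$, and it is $O(\de(\de\Delta t)^{-2})$ for $\Delta t\gg\nu\de$. Schur's test gives the bound $\nu^{1/2}$. The two signs of $z$ are treated alike, so let $T_\de$ be the pieces with $z>0$. By the Cotlar--Stein lemma it suffices to prove
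\begin{equation}\label{eq:CS}
\norm{T_\de^*T_{\de'}}+\norm{T_\de T_{\de'}^*}\les\nu^{1/2}\mu^{-1/12},\qquad\mu=\de/\de'\ge1 .
\end{equation}

{\bf Step 1:} the kernel $K_\de$ of $T_\de T_\de^*$. It vanishes unless $\Delta u\les\de$. Let $\sigma=\nu\de^2\Delta u$, so that $\Delta t\les(\Delta y+\sigma)/\de^2$. By \eqref{eq:Psi} and van der Corput's lemma, $|K_\de|\les\de(1+\de\sigma)^{-1/2}$. Unless $\Delta y\sim\sigma$, integration by parts gives $|K_\de|\les\de(1+\de\sigma+\de\Delta y)^{-M}$. If $\Delta y\sim\sigma$, then $\Delta t\les\Delta y/\de^2\les\nu\de$. Using $\nu\de^4\ge1$, we conclude that
\begin{align}
|K_\de|&\les(\de\Delta t)^{-1/2}\big(1+\Delta y/(\nu\de^3)\big)^{-2},\label{eq:K1}\\
|K_\de|&\les\de(1+\de^3\Delta t)^{-2}\qquad\text{if }\Delta t\gg\min(\Delta y/\de^2,\nu\de).\label{eq:K2}
\end{align}
The right side of \eqref{eq:K2} has integral $O(\de^{-2})$, and $\de^{-2}\le\nu^{1/2}\mu^{-2}$. By Schur's test, $\norm{T_\de}^2\les\nu^{1/2}$. So we may assume that $\mu$ is large.

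{\bf Step 2:} $T_\de^*T_{\de'}$. Tile the $(u,y)$ plane by rectangles of size $\de'\times\nu\de'^3$. Their preimages under $t\mapsto(u(t),y(t))$ partition $\R$ into cells $\mathcal C$ of diameter $O(\nu\de')$. Call $\mathcal C$ heavy if $|\mathcal C|\ge\mu^{-1/3}\nu\de'$, and let $H$ be the union of the heavy cells.

For any other cell, $\int_{\mathcal C}(\de'\Delta t)^{-1/2}dt'\les\nu^{1/2}\mu^{-1/6}$. So \eqref{eq:K1} at scale $\de'$ and Schur's test give
\[
\norm{1_{H^c}T_{\de'}}^2\les\nu^{1/2}\mu^{-1/6}.
\]
Within one cell, $\Delta y\le\nu\de'^3$. Using \eqref{eq:K1} for $\Delta t\les\nu\de'^3/\de^2$ and \eqref{eq:K2} otherwise, we get $\norm{1_{\mathcal C}T_\de}^2\les\nu^{1/2}\mu^{-3/2}$. An interval $I$ of length $C\nu\de$ meets $O(\mu^{4/3})$ heavy cells, so $\norm{1_{H\cap I}T_\de}^2\les\nu^{1/2}\mu^{-1/6}$. Partition $\R$ into such intervals. By \eqref{eq:K2}, the nonadjacent pairs contribute $O(\nu^{1/2}\mu^{-2})$ to $T_\de T_\de^*$. Hence
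\[
\norm{1_HT_\de}^2\les\nu^{1/2}\mu^{-1/6}.
\]
Writing $T_\de^*T_{\de'}=T_\de^*1_HT_{\de'}+T_\de^*1_{H^c}T_{\de'}$, we obtain the first half of \eqref{eq:CS}.

{\bf Step 3:} $T_\de T_{\de'}^*$. On the support of the amplitude, $u-u'\in[\de/4,2\de]$, $\eta=\eta_{u'}+O(\de')$ and $|\Psi''|\sim\nu\de^2$. Thus $\Psi'=w+O(\ell)$, where
\[
\ell=\nu\de^2\de',\qquad w=t-t'+\Xi(u,u'),\qquad\Xi(u,u')=\nu\int_{u'}^uk_0(v,\eta_{u'})\,dv .
\]
For $|w|\gg\ell$, integration by parts bounds the kernel by $C\de'(\de'|w|)^{-M}$. Combining this with van der Corput's lemma and $\de'\ell\ge1$, we see that the kernel is
\begin{equation}\label{eq:K3}
O\big((\nu\de^2)^{-1/2}(1+|w|/\ell)^{-M}\big).
\end{equation}

For $n\ge1$ let $\Sigma_n$ be the set of $(t,t')$ with $u-u'\in[\de/4,2\de]$ and $|w|\le n\ell$. On it, $\Delta t\les n\nu\de$. We use a rectangle argument as in \cite{CCW}. In the strip $u-u'\in[\de/4,2\de]$ we have $|\nabla\Xi|\les\nu$ and $|\p_u\p_{u'}\Xi|\sim\nu\de$. So if all four pairs $(t_i,t_j')$, $i,j\in\{1,2\}$, lie in $\Sigma_n$, then
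\[
\nu\de|u_1-u_2||u_1'-u_2'|\les n\ell,\qquad|t_1-t_2|\les\nu|u_1-u_2|+n\ell,
\]
and the second inequality also holds for the primed variables. It follows that $|t_1-t_2||t_1'-t_2'|\les n^2\nu^2\de\de'$. Hence the set of $t'$ with $(t_1,t'),(t_2,t')\in\Sigma_n$ has measure at most
\[
C\min\Big(n\nu\de,\frac{n^2\nu^2\de\de'}{|t_1-t_2|}\Big)\les n^2\nu\de\Big(\frac{\nu\de'}{|t_1-t_2|}\Big)^{1/2},
\]
and it is empty unless $|t_1-t_2|\les n\nu\de$. By $TT^*$ and Schur's test, the operator with kernel $1_{\Sigma_n}$ has norm $O(n^{5/4}\nu\de\mu^{-1/4})$. Summing over dyadic $n$ in \eqref{eq:K3} gives $\norm{T_\de T_{\de'}^*}\les\nu^{1/2}\mu^{-1/4}$. This completes the proof of \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first prove \eqref{eq:goal} for $s=\beta+\frac14$. Let $\zeta_0$ be a smooth cutoff, equal to $1$ for $x\le\nu+N^{1/3}$ and to $0$ for $x\ge\nu+2N^{1/3}$. By \eqref{eq:M1} and Lemma \ref{lem:Bessel}(3), $\norm{\zeta_0\cJ_\nu}_*\les N^{-\beta-1/3}$. By \eqref{eq:M2} and Lemma \ref{lem:Bessel}(1), integrating over $Q\gtrsim N^{4/3}$,
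\[
\norm{(1-\zeta_0)x^{-\beta}E}_*^2\les N^{-2\beta}\Big(\int\frac{x^3dx}{Q^{7/2}}\Big)^{1/2}\Big(\int\frac{x^3dx}{Q^{5/2}}\Big)^{1/2}\les N^{-2\beta-2/3}.
\]
It remains to treat $(1-\zeta_0)\cJ^\pm$, where
\[
\cJ^\pm=(2\pi)^{-1/2}x^{-\beta}Q^{-1/4}e^{\pm i\theta}.
\]
If $a<1$ and $\nu>0$, the part near $x_0$ contributes $O(N^{-\beta-1/2}N^{1/4})$ by Lemma \ref{lem:deg}. Decompose the rest dyadically in $x-\nu$. On each piece $x\sim X$ and $x-\nu\sim\de X$, with $X\de^{3/2}\gtrsim1$, and the amplitude has size $X^{-\beta-1/2}\de^{-1/4}$. Lemma \ref{lem:nondeg} applies with $\kappa=1$ if $a\ne1$, and with $\kappa=\nu^2/X^2$ if $a=1$. So the piece has norm
\begin{equation}\label{eq:piece}
O\big(X^{-\beta-1/4}\de^{1/8}\kappa^{-1/4}\big).
\end{equation}
These bounds sum to $O(N^{-\beta-1/4})$. For $a=1$ this uses $\beta>\frac14$, that is, $d\ge3$.

For necessity we use a wave packet, as in \cite{DK}. Let $R\gg N$ and $\hat h=1_{[1,1+cR^{-1/2}]}$ with $c$ small. Suppose that $R\le r\le2R$ and $|t+b\sqrt{Q(r)}|\le R^{1/2}$. On the support of $\hat h$, the phase $t\eta+\theta(r\eta^b)$ varies by $O(c)$, while $t\eta-\theta(r\eta^b)$ has derivative of size $R$. By Lemma \ref{lem:Bessel}(1), $|U[\cJ_\nu]h(t,r)|\gtrsim R^{-\beta-1}$. For all $t$ in an interval of length $\sim R$, this holds on an $r$-interval of length $\sim R^{1/2}$. Therefore
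\begin{equation}\label{eq:packet}
\norm{U[\cJ_\nu]h}_{L^2_t\Lr^p}\gtrsim R^{\alpha(p)}\norm h_2,\qquad\alpha(p):=\tfrac12-(d-\tfrac12)(\tfrac12-\tfrac1p).
\end{equation}
Taking $p=\infty$ and $R\sim N$ shows that \eqref{eq:goal} forces $s\le\beta+\frac14$.

Finally let $a=1$, $\nu=\beta$, and let $\hat h$ be a smooth bump near $1$. Then
\[
U[\cJ_\nu]h=r^{-\frac{d-1}2}\big(h_+(t+r)+h_-(t-r)\big)+O(r^{-\frac{d+1}2})
\]
with nonzero Schwartz functions $h_\pm$. So for large $t$,
\begin{equation}\label{eq:wave}
\norm{U[\cJ_\nu]h(t)}_{\Lr^p}\gtrsim t^{-(d-1)(\frac12-\frac1p)} .
\end{equation}
For $d=2$ and $p=\infty$ the right side is not square integrable.
\end{proof}

\section{Endpoint and inhomogeneous Strichartz estimates}

In this section we prove Theorem \ref{thm3}. By time translation and the symmetry $u(t)\mapsto\overline{u(-t)}$, the integral in \eqref{eq:inh} may equivalently be taken over $s<t$ or over $s>t$. By duality, \eqref{eq:inh} is then symmetric in $p$ and $\tilde p$.

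On the harmonics of order $\nu$, the operator $e^{itD^a}P_0$ has the kernel
\[
K(t;r,r')=\int e^{it\eta}\cJ_\nu(r\eta^b)\cJ_\nu(r'\eta^b)\chi_1(\eta)\chi_2(\eta)\,d\eta
\]
with respect to $r'^{d-1}dr'$, for suitable real $\chi_1,\chi_2\in C_c^\infty(0,\infty)$. Up to a constant, $K(t-s;r,r')$ is the kernel of $TT^*$, where
\[
Th(t,r)=\int e^{it\eta}\cJ_\nu(r\eta^b)\chi(\eta)\hat h(\eta)\,d\eta .
\]
Here $\chi=\chi_1$ in one factor and $\chi=\chi_2$ in the other. Our estimates hold for any such cutoff, so we do not distinguish them. Write $\cY=L^2_t\Lr^p$ and $\cY'=L^2_t\Lr^{p'}$.

Fix $R_0=C_0N$ with $C_0$ large, and let $R$ run over $2^nR_0$, $n\ge0$. Let $T_R$ be the restriction of $T$ to $R/2<r\le R$ if $R>R_0$, and to $r\le R_0$ if $R=R_0$. For $R>R_0$, Lemma \ref{lem:Bessel}(1) gives $T_R=T_R^++T_R^-+T_R^E$, corresponding to $\cJ^+$, $\cJ^-$ and $x^{-\beta}E$.

For $(a,d)\neq(1,2)$ we have
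\begin{equation}\label{eq:basic}
\begin{gathered}
\norm{T_Rh}_{L^\infty_t\Lr^2}\les\norm h_2,\qquad\norm{T_Rh}_{L^2_t\Lr^2}\les R^{1/2}\norm h_2,\\
\norm{T_Rh}_{L^2_t\Lr^\infty}\les\begin{cases}R^{-\beta-1/4}\norm h_2,&a\ne1,\\R^{-\beta}\norm h_2,&a=1.\end{cases}
\end{gathered}
\end{equation}
The first bound is conservation of mass. The second follows from Plancherel's theorem in $t$ and Lemma \ref{lem:Bessel}(2). The third follows from Theorem \ref{thm2} if $R=R_0$, and from \eqref{eq:piece} and \eqref{eq:M2} if $R>R_0$. For $T_R^E$, Plancherel's theorem and \eqref{eq:M2} give the better bounds $R^{-1/2}$ in $L^2_t\Lr^2$ and $R^{-\beta-1}$ in $L^2_t\Lr^\infty$.

The summation over $R$ at the endpoint rests on the following estimate.

\begin{prop}\label{prop:main}
Let $a\ne1$ and $p=p_a$. For any sequence of functions $h_R$ on $\R$,
\[
\sum_R\norm{T_Rh_R}_{\cY}^2+\sum_\pm\sum_{R>R_0}\norm{T_R^\pm h_R}_{\cY}^2\les\Big\|\sup_R|h_R|\Big\|_2^2 .
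\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3}]
{\bf Necessity.} Suppose \eqref{eq:inh} holds. Then it holds with the integral over all $s\in\R$. Apply it to $g=h(s)\phi(x)$, where $\phi$ is a radial Schwartz function with $\hat\phi=1$ on the support of $\chi_0$. This shows that $T:L^2\to\cY$ is bounded for $\nu=\beta$ and a cutoff $\chi$ which is nonzero near $1$. The same follows from \eqref{eq:hom}. Now \eqref{eq:packet} with $R\to\infty$ (if $a\neq1$) or \eqref{eq:wave} (if $a=1$) shows that $p$ is allowed. By symmetry, so is $\tilde p$.

{\bf Reductions.} Convolution with a radial Schwartz function maps $\Lr^p_rL^2_\om$ into $\Lr^{p_1}_rL^2_\om$ for $p\le p_1$, by Minkowski's inequality over rotations and Young's inequality. So we may assume $p=\tilde p<\infty$, and $p=p_a$ if $a\ne1$. Since $p'\le2\le p$, Minkowski's inequality reduces matters to bounds uniform in $\nu$ for $T:L^2\to\cY$ and $(TT^*)_{\rm ret}:\cY'\to\cY$. Here ``ret'' means restriction of the kernel to $s<t$. For $F\in\cY'$, the pieces $F_R$ on the regions above satisfy $\sum\norm{F_R}_{\cY'}^2\le\norm F_{\cY'}^2$.

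Let $r,r'\le R$. By Lemma \ref{lem:Bessel}(4) and integration by parts,
\begin{equation}\label{eq:far}
|K(t;r,r')|\les|t|^{-M}\qquad\text{for }|t|\ge CR .
\end{equation}
Partition time into intervals of length $CR$. Use \eqref{eq:far} for nonadjacent intervals, and H\"older's inequality and the Christ--Kiselev lemma \cite{CK} for the others. This gives, for $q>2$ and $R'\le R$,
\begin{equation}\label{eq:CK}
\norm{(T_RT_{R'}^*)_{\rm ret}}_{\cY'\to\cY}\les R^{1-\frac2q}\norm{T_R}_{L^2\to L^q_t\Lr^p}\norm{T_{R'}}_{L^2\to L^q_t\Lr^p}+R^{-1},
\end{equation}
and the same bound for $(T_{R'}T_R^*)_{\rm ret}$.

{\bf Case 1:} $a=1$. As $p>p_a$, interpolation in \eqref{eq:basic} gives $\norm{T_R}_{L^2\to\cY}\les R^{-\epsilon}$ for some $\epsilon>0$. This proves \eqref{eq:hom}. By Bernstein's inequality in $t$, the same bound holds in $L^q_t\Lr^p$. For $q$ close to $2$, the right side of \eqref{eq:CK} is summable over $R'\le R$. This proves \eqref{eq:inh}.

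{\bf Case 2:} $a\ne1$. Proposition \ref{prop:main} with $h_R=h$ proves \eqref{eq:hom}. Interpolating the first and third bounds in \eqref{eq:basic} gives $\norm{T_R}_{L^2\to L^q_t\Lr^p}\les R^{\frac1q-\frac12}$ for $q=2d-1$. So \eqref{eq:CK} is $O(1)$ when $R\sim R'$, and these terms sum by the Cauchy--Schwarz inequality.

Now let $R\gg R'$, with $r$ and $r'$ in the corresponding regions. Split $K=K^++K^-+K^E$ according to the decomposition of $\cJ_\nu(r\eta^b)$. We have $\p_\eta[\theta(r\eta^b)]\sim R$, and the higher derivatives are $O(R)$. Apply Lemma \ref{lem:Bessel}(4) to $\cJ_\nu(r'\eta^b)$ and integrate by parts:
\[
|K^\pm|\les(R+|t|)^{-M}\qquad\text{if }\pm t\ge0\text{ or }|t|\ge CR .
\]
Together with \eqref{eq:far}, this yields
\[
1_{t>0}K=K^-+1_{0<t<CR}\,K^E+O((R+|t|)^{-M}).
\]
By Lemma \ref{lem:Bessel}(2) and (3), $\cJ_\nu(r'\eta^b)$ has $\Lr^p$ norm $O(R'^{\alpha(p)})=O(1)$ on its region. Also $|x^{-\beta}E|\les R^{-\beta-3/2}$ for $x\sim R$. So the last two terms have $L^1_t\Lr^p_r\Lr^p_{r'}$ norm
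\[
O\big(R^{1+\frac dp-\beta-\frac32}\big)=O\big(R^{-\frac1{4d-2}}\big).
\]
This bounds their operator norm, and it is summable over $R'\le R$.

The main term $K^-$ is the kernel of $T_R^-T_{R'}^*$. The dual form of Proposition \ref{prop:main} gives
\begin{align*}
\sum_{R,R'}\big|\langle T_{R'}^*F_{R'},(T_R^-)^*G_R\rangle\big|
&\le\Big\|\sum_{R'}|T_{R'}^*F_{R'}|\Big\|_2\Big\|\sum_R|(T_R^-)^*G_R|\Big\|_2\\
&\les\norm F_{\cY'}\norm G_{\cY'} .
\end{align*}
Since $K$ is symmetric in $r$ and $r'$, the terms with $R'\gg R$ are treated in the same way, with main term $T_R(T_{R'}^+)^*$.
\end{proof}

It remains to prove Proposition \ref{prop:main}. Fix $R>R_0$ and a sign. Then $T_R^\pm$ is a restriction of $R^{-\beta-1/2}S$, where
\[
Sh(t,r)=\int e^{it\eta+i\Phi(r,\eta)}A(r,\eta)\hat h(\eta)\,d\eta,\qquad\Phi=\pm\theta(r\eta^b).
\]
The amplitude is supported in $r\sim R$, $\eta\sim1$, and $|\p_r^n\p_\eta^{n'}A|\les R^{-n}$. By \eqref{eq:W}, since $a\ne1$,
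\begin{equation}\label{eq:curv}
|\p_r\p_\eta^2\Phi|\sim1,\qquad|\p_r^n\p_\eta^{n'}\Phi|\les R^{1-n}.
\end{equation}

Let $L$ be the power of $2$ with $L^2\le R<4L^2$. Take a real $\phi\in C_c^\infty(-1,1)$ with $\sum_j\phi(\cdot-j)^2=1$, and define wave packets by
\[
\hat\varphi_{j,n}(\eta)=L^{1/2}\phi(L\eta-j)e^{-inL\eta},\qquad j,n\in\Z .
\]
Then $h=\sum\langle h,\varphi_{j,n}\rangle\varphi_{j,n}$. For an array $c$, put
\[
\mathcal Sc=\sum c_{j,n}S\varphi_{j,n},\qquad\norm c_{(\gamma)}^2=\sum_I\Big(\sum_j\sum_{n:\,nL\in I}|c_{j,n}|^\gamma\Big)^{2/\gamma},
\]
where $I$ runs over the dyadic intervals of length $L^2$. The next lemma is a refined Strichartz estimate in the spirit of \cite{MVV}. Its proof starts from the classical $L^4$ argument. Norms in $r$ are now taken with respect to $dr$.

\begin{lem}\label{lem:refined}
For each $2<p<\infty$ there is $\gamma>2$ such that
\[
\norm{\mathcal Sc}_{L^2_tL^p_r}\les R^{\frac14+\frac1{2p}}\norm c_{(\gamma)} .
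\]
\end{lem}

\begin{proof}
For $p=2$ and $p=\infty$ the estimate holds with $\gamma=2$, by Plancherel's theorem and Lemma \ref{lem:nondeg}. By interpolation it suffices to prove it for $p=4$ and $\gamma=\frac{11}5$.

Let $g=\hat h$. Expand $\norm{Sh}_{L^4_{t,r}}^4$ and integrate in $t$. The four frequencies become $\eta$, $\eta+\tau$, $\eta+\sigma$, $\eta+\tau+\sigma$, and the phase is $\int_0^\tau\int_0^\sigma\p_\eta^2\Phi(r,\eta+v+v')\,dv\,dv'$. Integrating by parts in $r$ and using \eqref{eq:curv}, we get
\[
\norm{Sh}_4^4\les\iiint\frac{R\,|g(\eta)g(\eta+\tau)g(\eta+\sigma)g(\eta+\tau+\sigma)|}{(1+R|\tau\sigma|)^2}\,d\eta\,d\tau\,d\sigma .
\]
By symmetry we may restrict to $|\tau|\le|\sigma|$. Bound the product of the four factors by $|g(\eta)g(\eta+\sigma)|^2+|g(\eta+\tau)g(\eta+\tau+\sigma)|^2$, and integrate in $\tau$. With $m_j=\int_{j/L}^{(j+1)/L}|g|^2$, Young's inequality gives
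\begin{align*}
\norm{Sh}_4^4&\les\iint|g(\eta)g(\eta+\sigma)|^2\min(L,|\sigma|^{-1})\,d\eta\,d\sigma\\
&\les L\sum_{j,j'}\frac{m_jm_{j'}}{1+|j-j'|}\les L\norm m_{\ell^{3/2}}^2 .
\end{align*}
Thus
\begin{equation}\label{eq:a}
\norm{\mathcal Sc}_{L^4_{t,r}}\les R^{1/8}\norm c_{\ell^3_j\ell^2_n}.
\end{equation}

Only $O(L)$ values of $j$ contribute to $\mathcal Sc$. For these, integration by parts in $\eta$ gives
\begin{equation}\label{eq:tube}
|S\varphi_{j,n}(t,r)|\les L^{-1/2}\big(1+|t-nL+\p_\eta\Phi(r,j/L)|/L\big)^{-M}.
\end{equation}
For fixed $j$ and $r$, the $L^4_t$ norm of the sum over $n$ is therefore $O(L^{-1/4}\norm{c_{j,\cdot}}_{\ell^4})$. Hence
\begin{equation}\label{eq:b}
\norm{\mathcal Sc}_{L^4_{t,r}}\les R^{1/8}\norm c_{\ell^1_j\ell^4_n}.
\end{equation}
Interpolating \eqref{eq:a} and \eqref{eq:b} with weights $\frac9{11}$ and $\frac2{11}$ gives $\norm{\mathcal Sc}_{L^4_{t,r}}\les R^{1/8}\norm c_{\ell^{11/5}}$.

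Finally let $c^I$ be the part of $c$ with $nL\in I$. By \eqref{eq:tube}, $|\mathcal Sc^I|\les\operatorname{dist}(t,I)^{-10}\norm{c^I}_\infty$ when $\operatorname{dist}(t,I)\ge CR$. On the $CR$-neighbourhood of $I$, H\"older's inequality in $t$ costs a factor $R^{1/4}$. These neighbourhoods have bounded overlap, so $\norm{\mathcal Sc}_{L^2_tL^4_r}\les R^{3/8}\norm c_{(11/5)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Recall that $\alpha(p_a)=0$. By \eqref{eq:basic} and the bounds following it, $\norm{T_{R_0}}_{L^2\to\cY}\les1$ and $\norm{T_R^E}_{L^2\to\cY}\les R^{-3/4}$. So we only need to consider $T_R^\pm$. Lemma \ref{lem:refined} gives
\[
\norm{T_R^\pm h_R}_{\cY}\les R^{\alpha(p_a)}\norm c_{(\gamma)}=\norm c_{(\gamma)},\qquad c_{j,n}=\langle h_R,\varphi_{j,n}\rangle .
\]
Let $h=\sup_R|h_R|$ and $G=(\mathcal M(h^{\gamma'}))^{1/\gamma'}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\gamma'<2$, we have $\norm G_2\les\norm h_2$. Put $G_J=\inf_JG$ for an interval $J$. We have
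\[
c_{j,n}=L^{1/2}\int h_R(nL+Lx)\overline{\check\phi(x)}\,e^{-ijx}\,dx .
\]
The Hausdorff--Young inequality on each interval of length $2\pi$, together with the rapid decay of $\check\phi$, gives $\norm{c_{\cdot,n}}_{\ell^\gamma}\les|J|^{1/2}G_J$ for $J=[nL,(n+1)L)$. Each $L$ arises from at most two values of $R$. So it suffices to bound
\[
\Sigma=\sum_{L\ge1}\ \sum_{|I|=L^2}\Big(\sum_{J\subset I,\ |J|=L}\big(|J|G_J^2\big)^{\gamma/2}\Big)^{2/\gamma},
\]
where $L$, $I$ and $J$ are dyadic.

Let $\epsilon=1-2/\gamma>0$. By duality, $\Sigma=\sum_Jw_J|J|G_J^2$, with weights $w_J\ge0$ such that $\sum_{J\subset I,\,|J|=L}w_J^{1/\epsilon}\le1$ for each $I$ of length $L^2$. By H\"older's inequality, any $n$ of the intervals $J\subset I$ of length $L$ have total weight at most $n^{1-\epsilon}$. Hence, for every dyadic interval $J_0$,
\[
\sum_{J\subset J_0}w_J|J|\le|J_0|\sum_{L^2\le|J_0|}L^{-\epsilon}+|J_0|\sum_{L\le|J_0|<L^2}\Big(\frac L{|J_0|}\Big)^\epsilon\les|J_0| .
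\]
If $G_J^2>\lambda$, then $J\subset\{G^2>\lambda\}$. Grouping such $J$ under the maximal dyadic intervals contained in this set, we obtain
\[
\Sigma=\int_0^\infty\sum_{J:\,G_J^2>\lambda}w_J|J|\,d\lambda\les\int_0^\infty|\{G^2>\lambda\}|\,d\lambda=\norm G_2^2\les\norm h_2^2 .\qedhere
\]
\end{proof}

\end{document}
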